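\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Multipoint quantum geometry of random-matrix eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the quantum geometric tensor describes the first derivatives of one eigenstate at one point in parameter space. We derive the joint distribution of the overlaps between any number of eigenstates of the parametric Gaussian Unitary Ensemble and their derivatives of any order, taken at equal or different points. The result holds for any number of parameters. It is exact at finite matrix size, and we find its scaling limit throughout the bulk of the spectrum. It contains the known distribution of the quantum geometric tensor as a special case and determines the joint statistics of tensors at different points, of non-Abelian tensors, and of the Riemann curvature. As an application, we reduce the distribution of eigenstate fidelities after a quench of finite strength to an elementary double integral.
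\end{abstract}

\maketitle

{\em Introduction.---}The quantum geometric tensor measures how an eigenstate responds to an infinitesimal change of parameters \cite{Provost,Berry}. Much of the geometry of a family of states lies beyond its value at a single point. Geodesics and the Riemann curvature involve derivatives of the tensor. A group of levels is described by a non-Abelian tensor \cite{Ma}. Transition probabilities in a quench and geometric phases around polygons \cite{Bargmann} involve states at finite separation. In chaotic systems, these quantities fluctuate strongly from level to level, and one would like to know their distributions.

For random matrices, the distributions of the Berry curvature \cite{Steuwer} and of the fidelity susceptibility \cite{Sierant} were found first. Following Berry and Shukla \cite{Shukla}, Penner, von Oppen, Zar\'and, and Zirnbauer then obtained the characteristic function of the entire $2\times2$ tensor at the band center of the Gaussian Unitary Ensemble (GUE) \cite{Penner}. Later work treats the fidelity susceptibility at other energies, including the spectral edge \cite{Miranda}, and the tensor for many parameters, exactly for matrices of size two and three \cite{Jiang}. These distributions all concern one state at one point. At finite separation, there are results for level correlations \cite{Simons}, averaged overlaps \cite{Attias,Stoeckmann}, and the geometry of the averaged metric \cite{Sharipov}. The correlation function of the Berry curvature has been studied asymptotically and numerically \cite{Gat}. Overlaps are known to become Gaussian once the perturbation mixes many levels \cite{Benigni}.

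Here we solve the joint distribution problem for the GUE with any number of states, points, parameters, and derivatives. The setting of Ref.~\cite{Penner} is the case of one state, two parameters, first derivatives, and zero energy. To our knowledge, the result is new already for two states without derivatives, where it describes the crossover from the statistics of the fidelity susceptibility to Porter-Thomas statistics.

{\em Gram matrix of eigenstates.---}Let
\begin{equation}
 H(\lambda)=H_0+\sum_{\alpha=1}^d\lambda_\alpha H_\alpha ,
\end{equation}
with independent Hermitian $N\times N$ matrices, each of weight $e^{-N\tr H^2/2}$. Near an energy $E\in(-2,2)$, we use the scaled variables
\begin{equation}
 x=\sqrt N\lambda,\qquad
 \epsilon_n(x)=N[E_n(\lambda)-E]-\tfrac12E|x|^2 .
 \label{scaling}
\end{equation}
The last term removes the drift due to the widening of the semicircle. The levels $\epsilon_n$ have density $\varrho/\pi$ with $\varrho=\sqrt{1-E^2/4}$, and neighboring levels mix when $x$ changes by an amount of order one.

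Choose $k$ points $x_a\in\mathbb R^d$, which may coincide, and a level $n_a$ at each. We expand the eigenstates and energies up to arbitrary orders $r_a\ge0$,
\begin{equation}
 \psi_a(x_a+t)=\sum_{|\nu|\le r_a}\psi_{a\nu}t^\nu+\ldots,\qquad
 \epsilon_a(x_a+t)=\sum_{|\nu|\le r_a}\epsilon_{a\nu}t^\nu+\ldots,
\end{equation}
where $\nu$ is a multi-index. State $a$ contributes $p_a=\binom{d+r_a}{d}$ vectors, and we set $p=\sum_ap_a$. Our object of interest is their $p\times p$ Gram matrix
\begin{equation}
 G_{a\mu,b\nu}=\langle\psi_{a\mu}|\psi_{b\nu}\rangle,\qquad
 G_{a0,a\nu}=\delta_{\nu0}.
 \label{gram}
\end{equation}
The second equation fixes normalization and gauge, up to $k$ constant phases which we take to be independent and uniform.

This matrix contains all the quantities mentioned above. The entries $G_{a0,b0}$ give the fidelities and the phases around polygons. Writing $\alpha$ for a unit multi-index, the quantum geometric tensor of state $a$ is $g_{\alpha\beta}=G_{a\alpha,a\beta}$. For states at a common point, the non-Abelian tensor is $G_{a\alpha,b\beta}-\sum_cG_{a\alpha,c0}G_{c0,b\beta}$. Since $g_{\alpha\beta}(x)=\partial_\alpha\partial'_\beta\ln\langle\psi(x)|\psi(x')\rangle|_{x'=x}$, the derivatives of $g$ up to order $r_a-1$ are polynomials in $G$. Thus, $G$ also determines the Christoffel symbols and the Riemann tensor.

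{\em Joint distribution function for the GUE.---}As in Ref.~\cite{Penner}, levels are selected by their energies. We define $P_N$ by requiring
\begin{equation}
 \Big\langle\sum_{n_1,\ldots,n_k}\Phi(G,\epsilon)\Big\rangle
 =\int dG\,d\epsilon\,P_N(G,\epsilon)\,\Phi(G,\epsilon)
 \label{def}
\end{equation}
for all $\Phi\ge0$, where $n_a\ne n_b$ if $a\neq b$ and $x_a=x_b$. Here, $d\epsilon=\prod d\epsilon_{a\nu}$. The measure on Hermitian matrices is $dG=\prod_jdG_{jj}\prod_{j<l}d^2G_{jl}$, with the entries fixed by Eq.~(\ref{gram}) left out. The indices $j=(a,\nu)$ are ordered by $a$ and then by increasing $|\nu|$.

The result is expressed through a few $p\times p$ matrices. Multiplication of the Taylor series by $x_\alpha$ and by $\epsilon_a(x)$ is represented by the commuting upper triangular matrices
\begin{equation}
 (\Lambda_\alpha)_{a\mu,b\nu}=\delta_{ab}(x_{a\alpha}\delta_{\mu\nu}+\delta_{\mu+\alpha,\nu}),
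 \qquad \cE_{a\mu,b\nu}=\delta_{ab}\,\epsilon_{a,\nu-\mu},
\end{equation}
where $\epsilon_{a,\nu-\mu}=0$ unless $\mu\le\nu$. Write $G=L^\dagger L$ with $L$ upper triangular, and let $u_a$ be column $(a,0)$ of $L$. With independent $p\times p$ GUE matrices $A_1,\ldots,A_d$ of weight $e^{-\tr A^2/2}$, define
\begin{align}
 X_\alpha&=L\Lambda_\alpha L^{-1},&
 W_{ab}&=\sum_\alpha(x_{a\alpha}-X_\alpha)^\dagger(x_{b\alpha}-X_\alpha),\nonumber\\
 A_0&=L\cE L^{-1}-\sum_\alpha A_\alpha X_\alpha,&
 K_a&=A_0+\sum_\alpha x_{a\alpha}A_\alpha-\epsilon_{a0}+u_au_a^\dagger .
 \label{matrices}
\end{align}
The matrix $A_0$ plays the role of a block of the Hamiltonian and must be Hermitian. In terms of $T=L^\dagger A_0L$, this is enforced by
\begin{equation}
 \Delta(T)=\prod_{j<l}\delta\big(\re(T_{jl}-T_{lj})\big)\,
 {\prod_{j<l}}'\delta\big(\im(T_{jl}+T_{lj})\big)\,
 {\prod_j}'\delta(\im T_{jj}).
 \label{Delta}
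\end{equation}
The primes omit the entries $(a0,a\nu)$, including $\nu=0$, for which the conditions follow from the others.

{\em Results.---}For $N\to\infty$, we find that $P_N$ converges to
\begin{equation}
 P(G,\epsilon)=\frac{c_p\,\varrho^{p^2}}{\pi^k}\,
 e^{-\varrho^2\sum_\alpha\tr X_\alpha^\dagger X_\alpha}\,
 \big\langle\Delta(T)\,Z\big\rangle_A,\qquad
 c_p=2^{p(p-1)}\prod_{j=0}^{p-1}\frac{j!}{(p+j)!},
 \label{main1}
\end{equation}
with
\begin{equation}
 Z=\int dQ\,\exp\Big[i\varrho\tr\hat\epsilon Q+\frac{\varrho^2}{2}\sum_\alpha\tr(\hat x_\alpha Q)^2\Big]
 \det\big[\delta_{ff'}K_f+i\varrho\,Q_{ff'}W_{ff'}\big].
 \label{main2}
\end{equation}
The index $f=1,\ldots,2p$ runs through a list in which each state $a$ appears $2p_a$ times. The diagonal matrices $\hat\epsilon$ and $\hat x_\alpha$ contain the corresponding $\epsilon_{a0}$ and $x_{a\alpha}$, and the determinant has $2p\times2p$ blocks of size $p$. The integral is the normalized invariant average over Hermitian $2p\times2p$ matrices with $Q^2=1$ and $\tr Q=0$.

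Equations (\ref{main1}) and (\ref{main2}) are our main result. The convergence is in total variation on every bounded window of the energies $\epsilon_{a0}$, that is, uniform over all test functions $|\Phi|\le1$ supported in the window. The exact formula at finite $N$, valid at any energy, is Eq.~(\ref{finiteN}) of the Supplemental Material. When two points coincide, some of the $\delta$-functions in $\Delta$ act on $G$ and impose the orthogonality of different eigenstates. The factor $\varrho$ disappears when $x$ and $\epsilon$ are measured in units of $1/\varrho$, so we set $\varrho=1$ in the rest of the main text.

For a single state at $x_1=0$, the integrand of Eq.~(\ref{main2}) does not depend on $Q$, and
\begin{equation}
 Z=|\det(K_1+iW_{11})|^{2p}.
 \label{one}
\end{equation}
The joint distribution of the tensor and its derivatives of any order is thus determined by the Gaussian average of a polynomial under linear constraints. Keeping only first derivatives and dividing by the level density gives
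\begin{equation}
 P(g)=\frac{c_{d+1}}{\pi^{d^2}(\det g)^{3d+2}}
 \int d\kappa\,\det(1+\kappa^2)^{d+1}\,e^{-\tr g^{-1}(1+\kappa^2)},
 \label{Pg}
\end{equation}
where $\kappa$ is a Hermitian $d\times d$ matrix. For $d=2$, this is the distribution whose characteristic function was computed in Ref.~\cite{Penner}, where the tensor is $Ng$. For $d=1$, we recover the result of Ref.~\cite{Sierant},
\begin{equation}
 P(g)=\frac{e^{-1/g}}{3\sqrt\pi\,g^{5/2}}\Big(\frac34+\frac1g+\frac1{g^2}\Big).
 \label{sierant}
\end{equation}

For two states at $x_1=0$ and $x_2=x$, with $r_1=r_2$ and energy difference $\omega=\epsilon_{20}-\epsilon_{10}$, the integral over $Q$ is a ratio of Hankel determinants,
\begin{equation}
 Z=\frac{\det\big[\int_{-1}^1dq\,q^{j+l}e^{-i\omega q+|x|^2q^2/2}D(q)\big]}
 {\det\big[\int_{-1}^1dq\,q^{j+l}\big]},\qquad
 D(q)=\det\begin{pmatrix}K_1+iqW_{11}&i\sqrt{1-q^2}\,W_{12}\\
 i\sqrt{1-q^2}\,W_{21}&K_2-iqW_{22}\end{pmatrix},
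 \label{two}
\end{equation}
with $j,l=0,\ldots,p-1$. Since $D(q)$ is a polynomial, the entries reduce to error functions and exponentials. The choice $r_1=r_2=1$ determines the joint distribution of two quantum geometric tensors at any separation $x$ and $\omega$.

{\em Quenches of finite strength.---}Consider a sudden change of one parameter from $0$ to $x>0$. An eigenstate $n$ goes over into the new eigenstate $m$ with probability $F=|\langle n(0)|m(x)\rangle|^2$. Let $\rho_x(F)dF$ be the mean number of final states with fidelity in $dF$. We sum over final energies after taking $N\to\infty$. For $F>1/2$ there can be at most one such state, so that $\rho_x$ is then the probability density of the largest fidelity. With $v=x^2/F$ and $w=x^2/(1-F)$, Eqs.~(\ref{main1}) and (\ref{two}) give
\begin{equation}
 \rho_x(F)=\frac{e^{-w}}{x\sqrt{\pi F(1-F)}}
 \int_{|\xi|+|\zeta|\le1}d\xi\,d\zeta\;\zeta^2\,e^{x^2\zeta^2-v\xi^2}\,\Pi(\xi,\zeta),
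 \label{fid}
\end{equation}
where
\begin{align}
 \Pi={}&\big[\tfrac12(w-v)+w(w-x^2)+v(v-w-x^2)\xi^2+wx^2\zeta^2\big]^2\nonumber\\
 &+\tfrac12(v^2+w^2)-2v(v-w)^2\xi^2+2w^2\zeta^2\big[v-2(v-x^2)^2\xi^2\big].
 \label{Pi}
\end{align}

This formula connects the two known regimes. For $x\to0$ with $1-F=x^2g$, it reduces to Eq.~(\ref{sierant}). For $x\to\infty$ with $y=x^2F$ fixed, it becomes
\begin{equation}
 \rho_x(F)\,dF\simeq\frac{x^2(y+\frac12)e^{-y}}{\sqrt\pi\,y^{3/2}}\,dy .
 \label{PT}
\end{equation}
This is the Porter-Thomas distribution with Lorentzian mean $x^2/(\omega^2+x^4)$, summed over levels of density $1/\pi$. Neither regime describes the rare states which survive a strong quench. For $x\to\infty$ at fixed $F$, we find
\begin{equation}
 \rho_x(F)\simeq\frac{x^3}{\sqrt{\pi F}\,(1-F)^{9/2}}\exp\Big(-\frac{x^2F}{1-F}\Big).
 \label{tail}
\end{equation}
Such states are exponentially rarer than the Porter-Thomas factor $e^{-x^2F}$ would suggest.

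{\em Derivation.---}Reference \cite{Penner} first averages over the perturbations. This step is unavailable here, because $G$ is not quadratic in them. We instead prescribe the vectors $\psi_{a\nu}$ and integrate over all Hamiltonians which have them as Taylor coefficients of eigenstates. This is a Kac-Rice counting argument, of the kind used by Fyodorov for one eigenvector of a non-Hermitian matrix \cite{Fyodorov}. The eigenvalue equations at all points and all orders combine into one linear constraint on $H_0,\ldots,H_d$, and the Jacobian is a product of characteristic polynomials with no determinants in the denominator. We solve the constraint by splitting off the span of the vectors, as was done for a single vector in Ref.~\cite{Sierant}. The remaining average follows from the duality for characteristic polynomials \cite{Brezin}, whose saddle-point manifold is the space of matrices $Q$. The complete argument, including the estimates for $N\to\infty$, is in the Supplemental Material.

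{\em Conclusion.---}We have obtained the joint distribution of overlaps, quantum geometric tensors, and their derivatives for any finite collection of eigenstates of the parametric GUE. We expect the scaling limit to apply to chaotic and diffusive systems without time-reversal symmetry, but have derived it only for Gaussian matrices. Two further problems remain open. Following a level by its index over a finite distance requires counting the levels below it. For the orthogonal ensemble, the Jacobian contains absolute values of determinants, to which the duality does not directly apply.

\clearpage
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{\Large Supplemental Material}

\section{Derivation}

Set $h_0=N(H_0-E)$, $V_\alpha=\sqrt NH_\alpha$, and $h(x)=h_0+\sum_\alpha x_\alpha V_\alpha$. In this section, energies are eigenvalues of $h(x)$, and the drift in Eq.~(\ref{scaling}) is subtracted only in the substitution (\ref{shift}). We abbreviate $\eta=E/2$ and $N'=N-p$, and assume $N>p^2$ and $N+x_a\cdot x_b>0$ for all $a,b$. Matrix norms are Hilbert-Schmidt norms.

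A product of $\delta$-functions of independent constraints denotes the measure on their zero set which is obtained by using the constraints as coordinates. The integrations below are changes of variables for such measures.

\subsection{Constraints}
\label{sec:constraints}

We first show that $\Delta(T)$ is well defined. With $M_\alpha=L^\dagger A_\alpha L$, one has $T=G\cE-\sum_\alpha M_\alpha\Lambda_\alpha$. Represent block $(a,b)$ of any matrix $M$ by the polynomial $M(s,t)=\sum M_{a\mu,b\nu}s^\mu t^\nu$, discarding terms of degree above $r_a$ in $s$ or above $r_b$ in $t$. Then
\begin{equation}
 (T-T^\dagger)(s,t)=[\epsilon_b(x_b+t)-\epsilon_a(x_a+s)]\,G(s,t)
 -\sum_\alpha(x_b+t-x_a-s)_\alpha M_\alpha(s,t).
 \label{poly}
\end{equation}
Different blocks with $a\le b$ involve different entries of $G$ and $M_\alpha$. There are three cases.

(i) If $x_a\ne x_b$, the coefficient of some $M_\alpha$ has a nonzero constant term and is invertible. The constraints can be solved for this block of $M_\alpha$, with constant Jacobian.

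(ii) If $x_a=x_b$ and $a\ne b$, then $\epsilon_{a0}\ne\epsilon_{b0}$. The constraints can be solved for the block of $G$, with a Jacobian which is a power of $|\epsilon_{a0}-\epsilon_{b0}|$. They imply $G_{a0,b0}=0$.

(iii) If $a=b$, expression (\ref{poly}) vanishes at $s=t$ through order $r_a$. These $p_a$ relations express the components omitted in Eq.~(\ref{Delta}) through the others. Conversely, every anti-Hermitian $Y(s,t)$ obeying these relations has the form $\sum_\alpha(t-s)_\alpha M_\alpha$. Indeed, $Y(s,t)-Y(t,t)$ has this form, and $Y(t,t)$ consists of discarded terms. Taking adjoints shows that the $M_\alpha$ can be chosen Hermitian. The retained constraints can thus be solved for components of the $M_\alpha$, with constant Jacobian.

Hence, $\Delta(T)\,dG\,d\epsilon\prod_\alpha dM_\alpha$ is a well-defined measure. It does not depend on $N$.

\subsection{Counting eigenstates}

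Let $\Psi$ be the $N\times p$ matrix with columns $\psi_{a\nu}$. The Taylor coefficients of the $k$ eigenvalue equations combine into
\begin{equation}
 \cF\equiv h_0\Psi+\sum_\alpha V_\alpha\Psi\Lambda_\alpha-\Psi\cE=0 .
 \label{eigen}
\end{equation}
Since $\langle\psi_a(x)|h(x)-\epsilon_a(x)|\psi_a(x)\rangle$ is real, the columns of $\cF$ obey, for any $\Psi$ and $\epsilon$,
\begin{equation}
 \im\langle\psi_{a0}|\cF_{a\nu}\rangle=-\sum_{0\ne\mu\le\nu}\im\langle\psi_{a\mu}|\cF_{a,\nu-\mu}\rangle .
 \label{redundant}
\end{equation}
Let $\delta'(\cF)$ be the $\delta$-function of all real orthonormal components of the columns, except those on the left-hand side of Eq.~(\ref{redundant}). By induction on $|\nu|$, it enforces $\cF=0$.

With probability one, all $h(x_a)$ have simple spectra. The dependence of $\cF$ on $(\Psi,\epsilon)$ is triangular in $|\nu|$. At the same order, a variation with $\delta\psi_{a\nu}\perp\psi_{a0}$ gives
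\begin{equation}
 \delta\cF_{a\nu}=[h(x_a)-\epsilon_{a0}]\,\delta\psi_{a\nu}-\psi_{a0}\,\delta\epsilon_{a\nu}.
\end{equation}
The real Jacobian of this map is $D_a^2$, where $D_a=\det[h(x_a)-\epsilon_{a0}+\psi_{a0}\psi_{a0}^\dagger]$. Therefore,
\begin{equation}
 \sum_{n_1,\ldots,n_k}\Phi=\pi^{-k}\int d\Psi\,d\epsilon\;\delta'(\cF)\,\Phi\,
 \prod_a\Big[D_a^{2p_a}\,\delta(G_{a0,a0}-1)\prod_{\nu\ne0}\delta^2(G_{a0,a\nu})\Big].
 \label{count}
\end{equation}
The left-hand side is averaged over the phases, and $\pi=\int d^2z\,\delta(|z|^2-1)$ is the volume of each phase orbit. The integral excludes $\epsilon_{a0}=\epsilon_{b0}$ for different states at the same point.

We also need that $\Psi$ has rank $p$ with probability one. Suppose that its rank is $m<p$. If its kernel were invariant under the commuting matrices $\Lambda_\alpha$, it would contain a common eigenvector. Such an eigenvector is a combination of basis vectors $(a,0)$ with equal $x_a$. This is impossible, since the corresponding $\psi_{a0}$ are orthonormal. The matrix obtained by stacking $\Psi,\Psi\Lambda_1,\ldots,\Psi\Lambda_d$ therefore has rank at least $m+1$. Projecting Eq.~(\ref{eigen}) onto the orthogonal complement of the range of $\Psi$ then imposes at least $(N-m)(m+1)$ independent complex linear conditions on $(h_0,V_\alpha)$. For $N>p^2$, this exceeds the complex dimension $m(N+p-m)$ of the manifold of matrices of rank $m$. The Hamiltonians admitting such a solution thus form a null set.

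\subsection{GUE average}

We average Eq.~(\ref{count}) at fixed $\Psi$. By unitary invariance, we may take
\begin{equation}
 \Psi=\begin{pmatrix}L\\0\end{pmatrix},\qquad
 h_0=\begin{pmatrix}\tilde A_0&B_0^\dagger\\B_0&h_0'\end{pmatrix},\qquad
 V_\alpha=\begin{pmatrix}A_\alpha&B_\alpha^\dagger\\B_\alpha&V_\alpha'\end{pmatrix},
\end{equation}
and replace $d\Psi$ by the complex Wishart measure
\begin{equation}
 \frac{\pi^{Np-p(p-1)/2}}{\prod_{j=1}^p(N-j)!}\,(\det G)^{N'}dG .
 \label{wishart}
\end{equation}
Let $B=(B_1,\ldots,B_d)$. Let $X$ and $Y_a$ be the $dp\times p$ matrices obtained by stacking the $X_\alpha$ and the $x_{a\alpha}-X_\alpha$, so that $W_{ab}=Y_a^\dagger Y_b$. The upper and lower blocks of $\cF$ are $(\tilde A_0-A_0)L$ and $(B_0+BX)L$.

The lower block sets $B_0=-BX$, with a Jacobian $(\det G)^{-N'}$ which cancels the determinant in Eq.~(\ref{wishart}). The Gaussian density of $B_0$ becomes $(\pi N)^{-N'p}e^{-\|BX\|^2/N}$. Absorbing the exponential into the weight of $B$ produces a factor $\det(1+X^\dagger X/N)^{-N'}$. The rows of $B$ are then independent complex Gaussian vectors with covariance $(1+XX^\dagger/N)^{-1}$.

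Multiplying the upper block by $L^\dagger$ turns it into $M_0-T$, where $M_0=L^\dagger\tilde A_0L$. The omitted components become $\im(M_0-T)_{a0,a\nu}$. They keep their values under this map, and by Eq.~(\ref{redundant}) they depend only on columns of lower order. Each column thus contributes a Jacobian $\det G$, and these factors cancel against $d\tilde A_0=(\det G)^{-p}dM_0$. Integrating the retained $\delta$-functions over the Hermitian matrix $M_0$, entry by entry, sets $\tilde A_0=A_0$ and leaves exactly $\Delta(T)$. Including the Gaussian density of $\tilde A_0$, we obtain
\begin{equation}
 P_N(G,\epsilon)=C_N\det\Big(1+\frac{X^\dagger X}{N}\Big)^{-N'}
 \Big\langle\Delta(T)\,e^{-\tr(A_0+NE)^2/2N}\,Z_N\Big\rangle_A,\qquad
 C_N=\frac{\pi^{p-k}N^{-N'p-p^2/2}}{(2\pi)^{p/2}\prod_{j=1}^p(N-j)!}.
 \label{finiteN}
\end{equation}
Here, $Z_N$ is the average over $B$ and $h'(x)=h_0'+\sum_\alpha x_\alpha V'_\alpha$ of
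\begin{equation}
 \prod_aD_a^{2p_a}=\prod_{f=1}^{2p}\det\begin{pmatrix}K_f&Y_f^\dagger B^\dagger\\BY_f&h'(x_f)-\epsilon_{f0}\end{pmatrix}.
\end{equation}

We write this product as a Grassmann integral. The fluctuating part of $h'$ enters through $\exp\sum_f\bar\chi_f[h'(x_f)+NE]\chi_f$, whose average is
\begin{equation}
 \exp\Big[-\frac12\sum_{ff'}(N+x_f\cdot x_{f'})(\bar\chi_f\chi_{f'})(\bar\chi_{f'}\chi_f)\Big]
 =\Big\langle\exp\Big[i\sum_{ff'}\Omega_{ff'}\bar\chi_f\chi_{f'}\Big]\Big\rangle_\Omega .
\end{equation}
The Hermitian $2p\times2p$ matrix $\Omega$ has independent centered Gaussian entries with $\langle|\Omega_{ff'}|^2\rangle=N+x_f\cdot x_{f'}$. Performing the Grassmann integral and taking a Schur complement gives
\begin{equation}
 Z_N=\Big\langle(\det S)^{N'}\det\big[\delta_{ff'}K_f-(S^{-1})_{ff'}Y_f^\dagger B^\dagger BY_{f'}\big]\Big\rangle_{\Omega,B},
 \qquad S=i\Omega-NE-\hat\epsilon .
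 \label{ZN}
\end{equation}
Equations (\ref{finiteN}) and (\ref{ZN}) are exact for any real $E$. Since $B$ enters only through the $dp\times dp$ Wishart matrix $B^\dagger B$, the number of integrations does not grow with $N$.

\subsection{Saddle-point integration}
\label{sec:saddle}

Let $|E|<2$. The quantity averaged in Eq.~(\ref{ZN}) is a polynomial in $\Omega$, so we may shift contours to $\Omega=N\sigma-i(N\eta+\hat\epsilon)$ with $\sigma$ Hermitian. Then $S=N(i\sigma-\eta)$, and the exponent of the Gaussian weight is
\begin{equation}
 -\frac N2\tr(\sigma-i\eta)^2+i\tr\hat\epsilon(\sigma-i\eta)
 +\frac12\sum_\alpha\tr[\hat x_\alpha(\sigma-i\eta)]^2+O\Big(\frac{1+\|\sigma\|^2}{N}\Big).
\end{equation}
Each eigenvalue $z$ of $\sigma$ carries a factor $e^{N\varphi(z)}$ with $\varphi(z)=-\frac12(z-i\eta)^2+\ln(iz-\eta)$. On the real axis, $\re\varphi$ has its only maxima at $z=\pm\varrho$. These are nondegenerate stationary points of $\varphi$, with complex conjugate values of $e^{\varphi}$ and of $\varphi''$, and
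\begin{equation}
 e^{\varphi(\varrho)+\varphi(-\varrho)}=e^{2\eta^2-1},\qquad|\varphi''(\pm\varrho)|=2\varrho .
\end{equation}
A fixed power of $\det S$ cancels the poles of $S^{-1}$, and the other factors grow no faster than $e^{C(1+\|\sigma\|^2)}$. Laplace's method therefore applies.

If $j$ eigenvalues lie near $\varrho$ and $2p-j$ near $-\varrho$, the squared Vandermonde determinant makes the fluctuation integral of order $N^{-p^2-(j-p)^2}$. Thus $j=p$ dominates, which means $\sigma=\varrho Q$. Its weight follows from Mehta's integral \cite{Mehta},
\begin{equation}
 I_m(c)=\int d^mz\prod_{j<l}(z_j-z_l)^2e^{-c\sum_jz_j^2/2}=(2\pi)^{m/2}c^{-m^2/2}\prod_{j=1}^mj! ,
\end{equation}
and equals
\begin{equation}
 \mathcal N_N=N^{2pN'}e^{Np(2\eta^2-1)}\binom{2p}{p}(2\varrho)^{2p^2}\frac{I_p(2\varrho N)^2}{I_{2p}(N)}
 =N^{2pN'+p^2}e^{Np(2\eta^2-1)}\,2^pc_p\,\varrho^{p^2}.
\end{equation}
Moreover, $B^\dagger B/N\to1$ in all moments, and $-(i\varrho Q-\eta)^{-1}=\eta+i\varrho Q$. Hence,
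\begin{equation}
 \frac{Z_N}{\mathcal N_N}\to\int dQ\,
 e^{i\tr\hat\epsilon(\varrho Q-i\eta)+\frac12\sum_\alpha\tr[\hat x_\alpha(\varrho Q-i\eta)]^2}
 \det\big[\delta_{ff'}(K_f+\eta W_{ff})+i\varrho Q_{ff'}W_{ff'}\big].
 \label{Zlimit}
\end{equation}
The argument applies to each coefficient of the determinant, viewed as a polynomial in $K_f$, $Y_f$, and $B^\dagger B/N$. The moments of $B^\dagger B/N$ are bounded uniformly in $X$ and $N$. For bounded $\hat\epsilon$, the ratio $|Z_N|/\mathcal N_N$ is thus bounded by an $N$-independent polynomial in $\|K_f\|$ and $\|X\|$.

By Stirling's formula, $C_N\mathcal N_Ne^{-2\eta^2Np}\to c_p\varrho^{p^2}/\pi^k$. The remaining factors in Eq.~(\ref{finiteN}) converge to $e^{-\tr X^\dagger X-2\eta\tr A_0}$. For $E=0$, this gives Eqs.~(\ref{main1}) and (\ref{main2}). For other energies, we substitute
\begin{equation}
 \cE\to\cE+\eta\sum_\alpha\Lambda_\alpha^2,\qquad A_\alpha\to A_\alpha+\eta(X_\alpha+X_\alpha^\dagger).
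 \label{shift}
\end{equation}
The first shift subtracts the drift in Eq.~(\ref{scaling}), and the second changes integration variables. They give $A_0\to A_0-\eta X^\dagger X$, which leaves $\Delta(T)$ unchanged, and $K_a\to K_a-\eta W_{aa}$, which removes $\eta$ from the determinant. Put $J=\re\sum_\alpha\tr A_\alpha X_\alpha$ and $\theta=\sum_\alpha\tr\Lambda_\alpha^2$. Using $\tr\hat\epsilon=2\tr\cE$ and $\sum_\alpha\tr\hat x_\alpha^2=2\theta$, the terms with explicit factors of $\eta$ in the exponent are
\begin{align*}
 &2\eta\tr\cE+\eta^2\theta&&\text{from Eq.~(\ref{Zlimit})},\\
 &-2\eta\tr\cE+2\eta J+2\eta^2\tr X^\dagger X&&\text{from }-2\eta\tr A_0,\\
 &-2\eta J-\eta^2\theta-\eta^2\tr X^\dagger X&&\text{from the weight of the }A_\alpha .
\end{align*}
Their sum is $\eta^2\tr X^\dagger X$, which turns $e^{-\tr X^\dagger X}$ into $e^{-\varrho^2\tr X^\dagger X}$. This gives the integrand of Eqs.~(\ref{main1}) and (\ref{main2}) at every bulk energy.

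\subsection{Convergence of the distribution}

So far, we have shown pointwise convergence of the density with respect to the measure of Sec.~\ref{sec:constraints}. Let $\mathcal D_R$ be the region where $\|G\|,\|\cE\|\le R$ and where different states at the same point have $|\epsilon_{a0}-\epsilon_{b0}|\ge1/R$. To obtain convergence in total variation, we construct an integrable bound on $\mathcal D_R$ and then show that little weight lies outside.

{\em Bound on $G^{-1}$.---}For given $(a,\nu)$, choose a polynomial $q(x)$ which agrees with $(x-x_a)^\nu$ at $x_a$ and vanishes at the other distinct points, in both cases through order $\max_br_b$. For any $c\in\mathbb C^p$, the vector $Lq(\Lambda)c=q(X)Lc$ equals $\sum_{b:x_b=x_a}c_{b\nu}u_b$, plus bounded multiples of the $c_{b\mu}$ with $|\mu|>|\nu|$. These $u_b$ are orthonormal by case (ii) of Sec.~\ref{sec:constraints}. Downward induction on $|\nu|$ gives $\|c\|\le C(1+\|X\|)^C\|Lc\|$. On $\mathcal D_R$, the norm $\|G^{-1}\|$ is therefore bounded by a polynomial in $\|X\|$.

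{\em Bound on the Gaussian weights.---}Write $1+X^\dagger X/N=U^\dagger U$ with $U$ upper triangular and $U_{jj}\ge1$. Define
\begin{equation}
 z_j=\frac{4\eta}{1+U_{jj}^2},\qquad\Xi=U^{-1}\operatorname{diag}(U_{jj}z_j).
\end{equation}
The operator norm of $\Xi$ is at most 2. For Hermitian $A$ and any $\Theta$ with Hermitian part $\Theta^{\rm h}$,
\begin{equation}
 \tfrac12\tr A^2=\tfrac12\|A-\Theta^{\rm h}\|^2+\re\tr A\Theta-\tfrac14\|\Theta\|^2-\tfrac14\re\tr\Theta^2 .
\end{equation}
We add these identities for the pairs $(A,\Theta)=(A_\alpha,X_\alpha\Xi)$ and $((A_0+2\eta N)/\sqrt N,\sqrt N\,\Xi)$. The linear terms add up to $\re\tr(L\cE L^{-1}+2\eta N)\Xi$, and the norms $\|\Theta\|^2$ to $N\sum_jU_{jj}^2z_j^2$. The matrices $L\cE L^{-1}$, $X_\alpha$, and $\Xi$ are upper triangular with bounded diagonals. Apart from the squares $\frac12\|A-\Theta^{\rm h}\|^2$, the sum is thus
\begin{equation}
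 N\sum_j\Big[2\eta z_j-\frac{1+U_{jj}^2}{4}z_j^2\Big]+O(1)
 =2\eta^2N\sum_j(1-\tanh\ln U_{jj})+O(1).
\end{equation}
Since $\tanh y\le y$ for $y\ge0$, we conclude that
\begin{equation}
 \frac{\tr(A_0+NE)^2}{2N}+\frac12\sum_\alpha\tr A_\alpha^2-2\eta^2Np
 \ge\frac12\sum_\alpha\|A_\alpha-(X_\alpha\Xi)^{\rm h}\|^2-\eta^2N\ln\det\Big(1+\frac{X^\dagger X}{N}\Big)-C .
\end{equation}
We combine this with Eq.~(\ref{finiteN}), the bounds on $Z_N$ and $G^{-1}$, and $dA_\alpha=(\det G)^{-p}dM_\alpha$. On $\mathcal D_R$, the density is at most a fixed polynomial in $\|X\|$ and $\|A_\alpha\|$ times
\begin{equation}
 \big(1+\|X\|^2/N\big)^{-(\varrho^2N-p)}\exp\Big[-\frac12\sum_\alpha\|A_\alpha-(X_\alpha\Xi)^{\rm h}\|^2\Big].
\end{equation}
As $\|X_\alpha\Xi\|\le2\|X_\alpha\|$ and $\|M_\alpha\|\le R\|A_\alpha\|$, the density is at most $C_m(1+\sum_\alpha\|M_\alpha\|)^{-m}$ for any $m$ and all sufficiently large $N$. The Jacobians of Sec.~\ref{sec:constraints} are bounded on $\mathcal D_R$, so this bound is integrable for large $m$. Dominated convergence gives convergence in total variation on $\mathcal D_R$.

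{\em Weight outside $\mathcal D_R$.---}Fix an energy window. We use two standard properties of the GUE \cite{Mehta}: the mean level density converges to $\varrho/\pi$ uniformly on the window, and the $j$-level correlation function is at most the product of the densities. The number of levels in the window thus has bounded moments, and two levels lie within $1/R$ of each other with probability $O(1/R)$. By H\"older's inequality, it remains to show that large Taylor coefficients are unlikely at each single point, uniformly in $N$.

It suffices to consider $x_a=0$. Indeed, an orthogonal rotation of $(H_0,\ldots,H_d)$ moves $x_a$ to the origin. It multiplies $H$ by $1+O(1/N)$ and replaces $x$ by $x-x_a+O(1/N)$, with errors analytic in $x$. This changes the Taylor coefficients by a bounded transformation.

At the origin, let $\cR$ be the inverse of $h_0-\epsilon_0$ on the complement of the eigenstate $\psi_0$. In Rayleigh-Schr\"odinger perturbation theory, any two factors $V_\alpha$ in $\|\psi_\nu\|^2$ or $\epsilon_\nu^2$ are separated by a positive power of $\cR$ or by the projector onto $\psi_0$. By Wick's theorem, the averages of these quantities over the $V_\alpha$ are, for $\nu\neq0$, polynomials in the $\tr\cR^j$, $j\ge1$, with $N$-independent coefficients. Since $|\tr\cR^j|\le(\tr\cR^2)^{j/2}$ for $j\ge2$, we only need tightness of $\tr\cR$ and $\tr\cR^2$ for levels in the window.

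This follows from the case $k=d=r_1=1$. There, the pointwise limit is evaluated in Sec.~\ref{sec:one} and has total weight $\varrho/\pi$ per unit energy, which is also the limit of the total weight of $P_N$. Scheff\'e's lemma gives convergence in total variation for this case. In particular, $g=\|\cR V\psi_0\|^2$ and $\kappa=-\langle\psi_0|V\cR V|\psi_0\rangle$ are tight. At fixed $h_0$, the Paley-Zygmund inequality gives $g\ge\frac12\tr\cR^2$ with probability at least $1/8$, so $\tr\cR^2$ is tight. Since $\kappa$ has conditional mean $-\tr\cR$ and variance $\tr\cR^2$, so is $\tr\cR$. This completes the derivation of Eqs.~(\ref{main1}) and (\ref{main2}).

\section{Special cases}

Under $x\to x/\varrho$ and $\epsilon\to\epsilon/\varrho$, the determinant in Eq.~(\ref{main2}), $\Delta$, and $d\epsilon$ acquire factors $\varrho^{-2p(p-1)}$, $\varrho^{p(p-1)}$, and $\varrho^{-p}$. Here we used that $K_au_a=u_a$ and $Y_au_a=0$. These factors cancel $\varrho^{p^2}$. The additional rescaling of Taylor coefficients by $\varrho^{|\nu|}$ leaves $\Delta\,dG\,d\epsilon$ invariant. We may therefore set $\varrho=1$.

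\subsection{One state}
\label{sec:one}

For $k=1$ and $x_1=0$, the exponent in Eq.~(\ref{main2}) vanishes, and diagonalizing $Q$ gives Eq.~(\ref{one}). For $r_1=1$, write $L=1\oplus\ell$ with $g=\ell^\dagger\ell$, and set $\kappa_{\alpha\beta}=(M_\beta)_{\alpha0}$. This complex matrix has the density $\pi^{-d^2}(\det g)^{-d}e^{-\tr\kappa^\dagger g^{-1}\kappa}$. The factor $\Delta$ restricts $\kappa$ to Hermitian matrices and sets the level velocities equal to $(M_\beta)_{00}$, with unit Jacobian. Furthermore,
\begin{equation}
 K_1=1\oplus\big[-(\ell^\dagger)^{-1}\kappa\,\ell^{-1}\big],\qquad
 W_{11}=X^\dagger X=0\oplus(\ell^\dagger)^{-1}\ell^{-1},
\end{equation}
so that $Z=\det(1+\kappa^2)^{d+1}/(\det g)^{2d+2}$. Integrating over the velocities yields $P(g)/\pi$ with $P(g)$ as in Eq.~(\ref{Pg}). For $d=1$, one has $c_2=1/3$ and obtains Eq.~(\ref{sierant}). It is normalized because $\frac34\Gamma(\frac32)+\Gamma(\frac52)+\Gamma(\frac72)=3\sqrt\pi$.

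As a check for $d=2$, where $c_3=1/135$, consider the average of $e^{-(a^2g_{11}+b^2g_{22})/4}$ for large $a$ and $b$. Gaussian integration around $\kappa=0$ and $g=\operatorname{diag}(2/a,2/b)$ gives $a^5b^5e^{-a-b}/[34560\,(a+b)^2]$. This agrees with the leading term of the characteristic function in Ref.~\cite{Penner}.

\subsection{Two states}

For two states with $p_1=p_2$, the integrand of Eq.~(\ref{main2}) is invariant under conjugation of $Q$ by ${\rm U}(p)\times{\rm U}(p)$. This reduces $Q$ to $p$ blocks of size two, with diagonal entries $\pm q_j$ and off-diagonal entries $(1-q_j^2)^{1/2}$. The $q_j$ are the eigenvalues of the upper $p\times p$ block of $Q$. They form the Jacobi ensemble with density proportional to $\prod_{j<l}(q_j-q_l)^2$ on $[-1,1]^p$ \cite{Collins}. The integrand becomes $\prod_je^{-i\omega q_j+|x|^2q_j^2/2}D(q_j)$, and Andr\'eief's identity gives Eq.~(\ref{two}).

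\subsection{Fidelity distribution}

Take $d=1$ and $r_1=r_2=0$. Integrating over the phase of $G_{12}$ replaces $dG$ by $\pi\,dF$, and we set $G_{12}=\sqrt F=\cos\vartheta$. Equation (\ref{main1}) is unchanged when $L$ is multiplied from the left by a unitary matrix. We may thus choose $u_{1,2}=(\cos\frac\vartheta2,\mp\sin\frac\vartheta2)^T$, with orthogonal unit vectors $e_{1,2}=(\pm\sin\frac\vartheta2,\cos\frac\vartheta2)^T$. Then $Y_1=-xu_2e_1^T/\sin\vartheta$ and $Y_2=-xu_1e_2^T/\sin\vartheta$, so that
\begin{equation}
 \tr X^\dagger X=w,\qquad W_{aa}=w\,e_ae_a^T,\qquad W_{12}=w\sqrt F\,e_1e_2^T .
\end{equation}
Expand $A_1=a_0+\mathbf a\cdot\boldsymbol\tau$ in Pauli matrices. The four coefficients are independent with variance $1/2$. With $t=xa_0-\omega$, the constraint reads
\begin{equation}
 \Delta=\delta(\sqrt F\,t+xa_3)\,\delta(xa_2\sin\vartheta),\qquad
 \langle\Delta\rangle_{a_2,a_3}=\frac{e^{-t^2/v}}{\pi x^2\sqrt{1-F}} .
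\end{equation}
On its support, $K_a=u_au_a^T+k_ae_ae_a^T$ with $xA_1-\omega=k_2e_2e_2^T-k_1e_1e_1^T$. The trace and the off-diagonal entry give $k_{1,2}=s\mp t$, where $s=-xa_1/\sin\vartheta$ has variance $w/2$. Hence,
\begin{equation}
 D(q)=s^2-(t-iwq)^2+w^2F(1-q^2).
\end{equation}
The Jacobi density for $p=2$ is $\frac38(q_1-q_2)^2$. Dividing by the density $1/\pi$ of initial levels, we find the mean density of final states in fidelity and energy,
\begin{equation}
 \rho_x(F,\omega)=\frac{e^{-w}}{8\pi x^2\sqrt{1-F}}\int_{-1}^1dq_1dq_2\,(q_1-q_2)^2
 \Big\langle e^{-t^2/v}\prod_{j=1}^2e^{-i\omega q_j+x^2q_j^2/2}D(q_j)\Big\rangle_{a_0,s}.
\end{equation}

To integrate over $\omega$, put $q_{1,2}=\xi\pm\zeta$ and use $t$ as the integration variable. The average over $a_0$ gives $e^{-x^2\xi^2}$. The integral over $t$ gives $\sqrt{\pi v}\,e^{-v\xi^2}$ and replaces $t$ by $iv\xi+t'$, where $t'$ is a centered Gaussian of variance $v/2$. Using $wF=w-x^2$ and $vw=x^2(v+w)$, we have
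\begin{align}
 D(\xi\pm\zeta)={}&s^2-t'^2-2i(v-w)\xi t'+w(w-x^2)+v(v-w-x^2)\xi^2+wx^2\zeta^2\nonumber\\
 &\pm2w\zeta\,[it'-(v-x^2)\xi].
\end{align}
The average of $D(\xi+\zeta)D(\xi-\zeta)$ over $s$ and $t'$ is the polynomial (\ref{Pi}). This proves Eq.~(\ref{fid}).

Finally, we take the limits quoted in the main text. For $x\to0$ at fixed $w=1/g$, one has $\Pi\to w^4+w^3+\frac34w^2$ and $\int d\xi\,d\zeta\,\zeta^2=1/3$, which gives Eq.~(\ref{sierant}). For $x\to\infty$ at fixed $F$, the corners $\zeta=\pm1$ dominate. There, $\Pi\simeq w^4$ and the remaining integral is $e^{x^2}/x^4$, which gives Eq.~(\ref{tail}). For $x\to\infty$ at fixed $y=x^2F$, we put $\xi=z/\sqrt v$. The $\zeta$ integral is dominated by its endpoints, and
\begin{equation}
 \rho_x(F)\,dF\simeq\frac{2x^2dy}{\sqrt\pi\,y^2}\int_0^\infty dz\,e^{-(z+\sqrt y)^2}
 \Big[(z^2-y)^2-3z^2+y+\frac34\Big].
\end{equation}
The integrand is the derivative of $-\frac12e^{-(z+\sqrt y)^2}\big[z^3-\sqrt y\,z^2-(y+\frac32)z+\sqrt y\,(y+\frac12)\big]$, which gives Eq.~(\ref{PT}).

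\end{document}
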